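\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}

\title{Short Proofs of the Regret Bounds for Online Contract Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online contract design, a principal repeatedly offers payments that depend on which of $m$ outcomes occurs, and never sees the agents' actions. \citet{zhu} bounded her regret against a family of contracts of intrinsic dimension $d$ by $O(\sqrt m\,T^{1-1/(2d+3)}\log T)$. We derive this theorem from one identity, without their continuity lemma or their geometry of cones. The argument gives the better bound $O(m^{1/4}T^{1-1/(2d+3)})$. On the cube $[0,1]^m$ it gives $O(T^{1-1/(2m+1)})$ and needs no spherical code.

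We also give one-page proofs of both halves of the optimal rate $\widetilde\Theta(T^{m/(m+1)})$ on the cube, which is due to \citet{ai}. The constant in our upper bound is $30m$, and the constant in our lower bound is universal.
\end{abstract}

\section{Introduction}

A contract lets a principal pay for results when she cannot observe effort. If she also does not know what the agents can do, or at what cost, she must learn a good contract by trying several. \citet{ho} cast this as a bandit problem whose arms are payment vectors $f\in[0,1]^m$. The obstacle is that a tiny change in payments can change an agent's action, so the principal's utility is discontinuous.

\citet{zhu} showed that sublinear regret is possible with no assumption on the actions, and \citet{ai} later found the optimal exponent for the cube. This paper gives simpler proofs of these results. The exponents are not new.

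\subsection{Main results}

Throughout, $m$ counts all outcomes, including the null outcome. We write $R_T(\pi,\F)$ for the regret of a policy $\pi$ against the best contract in $\F$, and $d(\F)$ for the intrinsic dimension defined by \citet{zhu}. Our first result is their main theorem, with a smaller leading factor.

\begin{informal}[Upper bound]
For every $\F\subset[0,1]^m$, some policy has regret $O(m^{1/4}T^{1-1/(2d(\F)+3)})$. For $\F=[0,1]^m$, some policy has regret $O(T^{1-1/(2m+1)})$.
\end{informal}

The policy posts contracts on segments that join points of $\F$ to the principal's value vector $v$. It therefore stays in $\F$ when $\F$ is star-shaped about $v$, as the cube and the linear contracts are. The original proof uses such freedom implicitly, and the theorem is false without it (Remark~\ref{rem:star}).

\begin{informal}[Optimal rate]
For $m\ge2$ and $T\ge3$, the minimax regret on $[0,1]^m$ lies between
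\[
\tfrac1{3200}\,T^{m/(m+1)}\qquad\text{and}\qquad 30m\,T^{m/(m+1)}(\log T)^{1/(m+1)}.
\]
\end{informal}

The rate $\Theta(T^{2/3})$ for linear contracts is a special case of the same arguments.

\subsection{Technical contributions}

\textbf{Upper bound.}
Zhu et al.\ attach a cone to the unknown optimal contract $f$, with axis $v-f$, and prove that utility cannot drop much inside it. They then find a grid point in the cone by plane trigonometry, and count grid points in the cube with a bound on spherical codes. We keep their idea of placing arms on rays from $v$, but we expand along the ray of the \emph{arm} $g$. If $P(f)$ is the outcome distribution under $f$, the utilities satisfy
\begin{equation}\label{eq:id}
u(f)-u(g)=P(f)\cdot(g-f)+\bigl(P(f)-P(g)\bigr)\cdot(v-g).
\end{equation}
The first term is small because $g$ is close to $f$. The second is small because $g-f$ is nearly a positive multiple of $v-g$, and agents move toward outcomes whose payment rises. This is the entire discretization argument (Lemma~\ref{lem:disc}).

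\medskip\noindent\textbf{Optimal upper bound.}
Ai et al.\ run many copies of stochastic gradient descent under an optimistic master, and we use their design. Their analysis passes through a normalization lemma, a polytope of payment differences, a Lipschitz parametrization of the response graph, a regret bound for one copy, and concentration of the rewards of all copies. We compare the iterates with a point slightly closer to $v$ than the optimal contract. The usual telescoping sum for gradient descent then bounds the \emph{realized} profit directly. Only the bound for one copy remains, and it needs one scalar supermartingale.

\medskip\noindent\textbf{Lower bound.}
Both earlier papers use a grid of actions and work out where each action is a best response. We use a strongly convex cost. One inequality then shows both where a discounted action can be chosen and how little the principal learns when it is.

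\subsection{Related work}

\textbf{Learning contracts.}
The closest papers are \citet{zhu} and \citet{ai}. Both rest on the revealed-preference inequality \eqref{eq:mono} below, as we do. The idea of indexing arms by a contract plus its outcome distribution is due to Ai et al., who build on \citet{minty}. \citet{pdim} discretize the cube in order to learn from samples of agent types.

\medskip\noindent\textbf{Sharing profit with the agent.}
Moving a contract toward $v$ to absorb small errors in incentives is a known device \citep{drt}. Its counterpart in pricing is attributed to Nisan; see \citet{gw}. \citet{bacc} use it for approximate best responses and give a no-regret algorithm in that setting. Combined with a uniform grid of mesh $\epsilon^2$, the device quickly gives the weaker exponent $1-1/(2m+2)$ on the cube. That argument does not give a bound in terms of $d(\F)$.

\medskip\noindent\textbf{Online learning and pricing.}
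The telescoping sum for step size $1/n$ comes from \citet{hak}. Lower bounds that hide a bump in a flat revenue curve go back to \citet{kl}, and Zhu et al.\ create the bump by discounting one action. Our hard instance is a continuous version of theirs. The final change of measure is standard \citep{ls}.

\section{Problem Formulation}

\subsection{One round}

The outcomes are $0,\dots,m-1$. The principal knows her values $v\in[0,1]^m$ and posts a contract $f\in[0,1]^m$, which pays $f(o)$ on outcome $o$. An agent is drawn from an unknown distribution of types. For type $i$, action $a$ has cost $c_i(a)\in[0,1]$ and outcome distribution $p_i(a)$. The action set may be infinite. It contains a null action, which costs nothing and always yields outcome $0$.

The agent takes an action that maximizes $p_i(a)\cdot f-c_i(a)$. As usual, a maximizer is assumed to exist, and ties are broken by an arbitrary fixed measurable rule. Let $P(f)$ be the resulting outcome distribution, averaged over types. The principal's utility is
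\[
u(f)=P(f)\cdot(v-f)\in[-1,1].
\]

Suppose that type $i$ chooses $a$ under $f$ and $a'$ under $g$. Then
\[
(p_i(a)-p_i(a'))\cdot g\;\le\; c_i(a)-c_i(a')\;\le\;(p_i(a)-p_i(a'))\cdot f .
\]
Averaging over types gives the only property of agents that the upper bounds use:
\begin{equation}\label{eq:mono}
\bigl(P(f)-P(g)\bigr)\cdot(g-f)\le0 .
\end{equation}

\subsection{Repeated rounds}

In round $t$, a policy $\pi$ chooses a contract $f_t$ from the history. A fresh agent responds, and the principal observes an outcome drawn from $P(f_t)$. For nonempty $\F\subset[0,1]^m$, the regret is
\[
R_T(\pi,\F)=T\sup_{f\in\F}u(f)-\E\sum_{t=1}^Tu(f_t).
\]
It is always at most $2T$. Below, $C$ denotes a universal constant and $[v,h]$ is the segment from $v$ to $h$.

\section{Learning Contracts with Finitely Many Outcomes}

\subsection{Upper bound}

\begin{definition}[Intrinsic dimension; \citealp{zhu}]
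Let $N(\F,\tau)$ be the least size of a set $V$ of unit vectors such that every $f\in\F$ has some $\gamma\in V$ with $(f-v)\cdot\gamma\ge\|f-v\|_2\cos\tau$. Set
\[
d(\F)=\sup_{0<\tau<0.1}\frac{\log N(\F,\tau)}{\log(1/\tau)}.
\]
\end{definition}

\begin{definition}[Star cover]
A finite set $H\subset[0,1]^m$ is a \emph{$\delta$-star cover} of $\F$ if every $f\in\F$ is within $\ell_\infty$ distance $\delta$ of $[v,h]$ for some $h\in H$.
\end{definition}

Like the original proof, ours calls a finite-armed bandit algorithm. For $K$ arms with i.i.d.\ rewards in $[-1,1]$, the policy MOSS has expected regret at most $C\sqrt{KT}$ over $T$ rounds \citep{ab}.

\begin{algo}\label{alg:static}
Given $H$ and $\epsilon\in(0,1]$, run MOSS on the arms
\[
S=\{v-b(v-h): h\in H,\ b\in[0,1]\cap\epsilon\mathbb Z\},
\]
with the realized profit as the reward.
\end{algo}

\begin{theorem}\label{thm:upper}
For every nonempty $\F\subset[0,1]^m$ and every $T\ge1$, there are $H\subset\F$ and $\epsilon$, depending only on $\F$, $v$ and $T$, for which Algorithm~\ref{alg:static} satisfies
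\[
R_T(\pi,\F)\le C\,m^{1/4}\,T^{1-1/(2d(\F)+3)}.
\]
For $\F=[0,1]^m$, they can be chosen so that $R_T(\pi,\F)\le C\,T^{1-1/(2m+1)}$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The second bound confirms the expectation of Zhu et al.\ that their factor $\sqrt m$ can be removed, at least on the cube.

\begin{remark}[Which contracts may be posted]\label{rem:star}
Zhu et al.\ intersect their grid with $\F$, and their proof assumes that the grid point it selects survives. Some condition is needed, because a policy confined to an arbitrary $\F$ can be forced to have linear regret.

To see this, take $v=(0,1,1)$ and $\F=\{(0,s,\frac12-s):0\le s\le\frac12\}$. Fix $\sigma\in[0,\frac12]$ and $\eta=3^{-T}/16$. Give the agent three non-null actions, with distributions $(\frac12,\frac12,0)$, $(\frac12,0,\frac12)$, $(0,\frac12,\frac12)$ and costs $\frac\sigma2$, $\frac14-\frac\sigma2$, $\frac14-\eta$. The agent's payoffs are $\frac{s-\sigma}2$, $\frac{\sigma-s}2$ and $\eta$. So the principal earns $\frac34$ at $s=\sigma$, and at most $\frac12$ when $|s-\sigma|>2\eta$.

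Once its random seed is fixed, a policy has at most $3^T$ contracts in its decision tree. For uniform $\sigma$, all of them miss this window with probability at least $1-8\eta3^T=\frac12$. Hence some $\sigma$ forces regret at least $T/8$.
\end{remark}

\subsection{Optimal upper bound on the cube}

For the optimal exponent, each arm adjusts its contract as it is played. The following algorithm is a variant of that of \citet{ai}. Its projection simply clips coordinates.

\begin{algo}\label{alg:adaptive}
Let $\epsilon=\min\{1,\,6(\log T/T)^{1/(m+1)}\}$ and $B=8m\epsilon^{-1}\log T$.
\begin{enumerate}
\item An arm is a pair $(j,z)$, where $j$ is an outcome and $z\in([0,2]\cap\epsilon\mathbb Z)^m$ has $z(j)=0$. Let $\Pi_j$ be the Euclidean projection onto the box $Q_j=\{g\in[0,1]^m:g(j)=\epsilon v(j)\}$.
\item Each arm starts at $g_1=\epsilon v$. On its $n$th pull it posts $g_n$, observes the indicator vector $e_n$ of the outcome, earns $r_n=e_n\cdot(v-g_n)$, and sets
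\[
g_{n+1}=\Pi_j\Bigl(g_n-\tfrac1n(g_n+e_n-z)\Bigr).
\]
\item In each round, pull an arm of largest index. After $n$ pulls, an arm's index is $(r_1+\dots+r_n+B)/n$, read as $+\infty$ when $n=0$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:sharp}
For $m\ge2$ and $T\ge3$, Algorithm~\ref{alg:adaptive} satisfies
\[
R_T(\pi,[0,1]^m)\le30m\,T^{m/(m+1)}(\log T)^{1/(m+1)}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:sharp} and does not use Theorem~\ref{thm:upper}.

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Let $m\ge2$, $T\ge1$ and $v=(0,1,\dots,1)$. For every policy $\pi$, there is an instance with a single agent type on which
\[
R_T(\pi,[0,1]^m)\ge T^{m/(m+1)}/3200 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}.

\begin{remark}[Counting outcomes]
With $k=m-1$ non-null outcomes, the bound reads $T^{1-1/(k+2)}/3200$. This is the lower bound of Zhu et al., universal constant included, when outcomes are counted as in their construction. Their statement includes the null outcome in the count. Read that way, it would contradict Theorem~\ref{thm:sharp}. \citet{ai} pointed out this discrepancy, as well as a gap in the original calculation of the best-response regions, and proved the corrected bound with a constant depending on $m$.
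\end{remark}

\section{Learning Linear Contracts with Arbitrary Outcomes}

Let $\F_{\rm lin}=[v,0]=\{\alpha v:0\le\alpha\le1\}$, and allow the outcome set to be infinite.

\begin{theorem}\label{thm:linear}
Algorithm~\ref{alg:static} with $H=\{0\}$ and $\epsilon=T^{-1/3}$ satisfies $R_T(\pi,\F_{\rm lin})\le CT^{2/3}$. For $v=(0,1)$, every policy that posts linear contracts has regret at least $T^{2/3}/3200$ on some single-type instance.
\end{theorem}

Appendix~\ref{app:linear} reads both claims off the earlier proofs.

\section{Discussion and Open Questions}

\textbf{The remaining gap.} Theorems~\ref{thm:sharp} and~\ref{thm:lower} differ by a factor of order $m(\log T)^{1/(m+1)}$. We do not know how much of it is necessary.

\medskip\noindent\textbf{Weaker feedback.} Algorithm~\ref{alg:static} uses only the realized profit, while Algorithm~\ref{alg:adaptive} uses the identity of the outcome. Our arguments do not determine the optimal exponent when only the profit is observed.

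\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\begin{lemma}\label{lem:disc}
If $H$ is a $\delta$-star cover of $\F$, then Algorithm~\ref{alg:static} satisfies
\[
R_T(\pi,\F)\le(2\epsilon+3\delta/\epsilon)\,T+C\sqrt{|H|\,T/\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $f\in\F$. Write $v-f=ay+r$, where $y=v-h$ for some $h\in H$, $a\in[0,1]$ and $\|r\|_\infty\le\delta$. Round $\max\{a-\epsilon,0\}$ down to a multiple $b$ of $\epsilon$, and put $g=v-by\in S$. Then $g-f=(a-b)y+r$ with $0\le a-b\le2\epsilon$, and \eqref{eq:id} reads
\[
u(f)-u(g)=P(f)\cdot(g-f)+b\,\bigl(P(f)-P(g)\bigr)\cdot y .
\]
The first term is at most $\|g-f\|_\infty\le2\epsilon+\delta$. The second is at most $2\delta/\epsilon$. Indeed, either $b=0$ or $a-b\ge\epsilon$, and \eqref{eq:mono} gives
\[
(a-b)\bigl(P(f)-P(g)\bigr)\cdot y\le\bigl(P(g)-P(f)\bigr)\cdot r\le2\delta .
\]
Now add the regret of MOSS on $|S|\le2|H|/\epsilon$ arms.
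\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It remains to choose $H$ and $\epsilon$.

\emph{General $\F$.} Put $d=d(\F)$, $\tau=T^{-2/(2d+3)}$ and $\epsilon=m^{1/4}\sqrt\tau$. We must show $R_T\le C\epsilon T$. Every policy satisfies this if $\epsilon>0.3$, so assume $\epsilon\le0.3$. Then $\tau<0.1$, and $\F$ splits into at most $\tau^{-d}$ nonempty classes, in each of which the vectors $f-v$ are within angle $\tau$ of one unit vector $\gamma$.

From each class, put into $H$ a point $h$ whose Euclidean distance from $v$ is within $\tau$ of the supremum over the class. For $f$ in that class, let $\ell=\min\{\|f-v\|_2,\|h-v\|_2\}$. The point $v+\ell\gamma$ is within $\tau\sqrt m+\tau$ of $f$ and within $\tau\sqrt m$ of $[v,h]$. So $H$ is a $3\epsilon^2$-star cover. Also $|H|/\epsilon\le\tau^{-d-1/2}=\tau T\le\epsilon^2T$, and Lemma~\ref{lem:disc} gives $R_T\le C\epsilon T$.

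\emph{The cube.} Put $\epsilon=3T^{-1/(2m+1)}$. As before, we may assume $\epsilon\le1$. Let $n=\lceil\epsilon^{-2}\rceil$, and let $H$ consist of the points of $\{0,\frac1n,\dots,1\}^m$ on the boundary of the cube. Every contract lies on a segment from $v$ to a boundary point, and rounding that point shows that $H$ is an $\epsilon^2$-star cover. Also
\[
|H|/\epsilon\le2m(3/\epsilon^2)^{m-1}/\epsilon=2m\,3^{-m-2}\epsilon^2T\le\epsilon^2T,
\]
and Lemma~\ref{lem:disc} gives $R_T\le C\epsilon T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

We use two standard facts \citep{ls}. By Hoeffding's lemma, if $\E X\le0$ and $X$ lies in an interval of length $2s$, then $\E e^{\lambda X}\le e^{\lambda^2s^2/2}$ for $\lambda\ge0$. By Ville's inequality, a nonnegative supermartingale that starts at $1$ ever reaches $T$ with probability at most $1/T$.

The theorem is trivial if $\epsilon=1$, so assume $\epsilon<1$.

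\begin{lemma}\label{lem:arm}
For every $f\in[0,1]^m$ there is an arm with the following property. With probability at least $1-1/T$, for every $N$ up to its total number of pulls,
\[
r_1+\dots+r_N\ge N\bigl(u(f)-4m\epsilon\bigr)-B .
\]
\end{lemma}

\begin{proof}
Let $f(j)$ be the smallest payment of $f$, and set
\[
p=P(f),\qquad \bar f=f-f(j)\mathbf 1,\qquad x=v-\bar f,\qquad w=\bar f+\epsilon x .
\]
Then $p\cdot x\ge u(f)$, $\|x\|_\infty\le1$ and $w\in Q_j$. Take the arm $(j,z)$ where, off coordinate $j$, $z$ is $w+p$ rounded down to multiples of $\epsilon$. Write
\[
d_n=g_n-w,\qquad y_n=g_n-\bar f=d_n+\epsilon x,\qquad s_n=\|y_n\|_\infty\le\|d_n\|_2+\epsilon .
\]
Since $r_n=e_n\cdot(x-y_n)$,
\begin{equation}\label{eq:split}
\epsilon\,(p\cdot x-r_n)=(e_n-p)\cdot d_n+(p-e_n)\cdot y_n+\epsilon\,e_n\cdot y_n .
\end{equation}
We bound the three terms in turn. All sums run over $n\le N$.

\emph{First term.} The coordinates of $g_n+e_n-z$ lie in $[-2,2]$, and $\Pi_j$ does not increase the distance to $w$. Expanding the square in the update gives
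\[
(g_n+e_n-z)\cdot d_n\le\tfrac n2\bigl(\|d_n\|_2^2-\|d_{n+1}\|_2^2\bigr)+\tfrac{2m}n .
\]
Here $g_n+e_n-z=d_n+(e_n-p)+(w+p-z)$. Since $d_n(j)=0$, we have $|(w+p-z)\cdot d_n|\le\epsilon\sqrt m\,\|d_n\|_2\le m\epsilon^2+\frac14\|d_n\|_2^2$. Therefore
\[
(e_n-p)\cdot d_n+\tfrac14\|d_n\|_2^2\le\tfrac{n-1}2\|d_n\|_2^2-\tfrac n2\|d_{n+1}\|_2^2+\tfrac{2m}n+m\epsilon^2 .
\]
The right side telescopes, and $\sum1/n\le2\log T$, so
\[
\sum(e_n-p)\cdot d_n\le4m\log T+m\epsilon^2N-\tfrac14\sum\|d_n\|_2^2 .
\]

\emph{Second term.} Given the past, $X_n=(p-e_n)\cdot y_n$ lies in an interval of length $2s_n$. Since $(p-e_n)\cdot\mathbf 1=0$, its conditional mean is $(P(f)-P(g_n))\cdot(g_n-f)$, which is at most $0$ by \eqref{eq:mono}. So $\exp\sum(X_n/8-s_n^2/128)$, held constant while other arms are pulled, is a supermartingale. With probability at least $1-1/T$, for all $N$,
\[
\sum X_n\le8\log T+\tfrac1{16}\sum s_n^2 .
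\]

\emph{Third term.} It is at most $\epsilon s_n\le4\epsilon^2+\frac1{16}s_n^2$.

Add the three bounds and use $\frac18s_n^2\le\frac14\|d_n\|_2^2+\frac14\epsilon^2$. The terms $\|d_n\|_2^2$ cancel, and \eqref{eq:split} gives, for $m\ge2$,
\[
\epsilon\sum\bigl(u(f)-r_n\bigr)\le(4m+8)\log T+(m+5)\epsilon^2N\le\epsilon B+4m\epsilon^2N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $f$ and put $\mu=u(f)-4m\epsilon\le1$. On the event of Lemma~\ref{lem:arm}, some index is always at least $\mu$. So every arm has index at least $\mu$ just before its last pull. That pull earns at least $-1\ge\mu-2$, so an arm pulled $n$ times earns at least $n\mu-B-2$ in total.

Sum over the $K\le m(3/\epsilon)^{m-1}$ arms. The complementary event costs at most $2$ in expectation. As $B\ge4$,
\[
Tu(f)-\E\sum_tu(f_t)\le4m\epsilon T+K(B+2)+2\le4m\epsilon T+2KB .
\]
By the choice of $\epsilon$, we have $2KB\le16m^2\,3^{m-1}6^{-m-1}\epsilon T\le m\epsilon T$. Taking the supremum over $f$ gives $R_T\le5m\epsilon T$, which is the claim.
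\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
Let $k=m-1$ and $\epsilon=T^{-1/(k+2)}/800$. For $q\in\mathbb R^k$, write $|q|=\|q\|_2/\sqrt k$.

\emph{A flat instance.} Let $\psi(s)=s$ on $[0,\frac12]$ and $\psi(s)=1-\frac1{4s}$ on $[\frac12,1]$. Then $\psi'\ge\frac14$. Also $s(1-\psi(s))\le\frac14$, with equality for $s\ge\frac12$.

The actions are the vectors $q\in[0,1]^k$. Action $q$ costs $\frac1k\sum_i\int_0^{q_i}\psi$. It draws $i$ uniformly from $\{1,\dots,k\}$, and then yields outcome $i$ with probability $q_i$ and outcome $0$ otherwise. Thus $q=0$ is the null action. The agent's payoff
\[
A_f(q)=f(0)+\frac1k\sum_i\Bigl(q_i\bigl(f(i)-f(0)\bigr)-\int_0^{q_i}\psi\Bigr)
\]
is $\frac14$-strongly concave in the norm $|\cdot|$. So it has a unique maximizer $q^f$, and
\begin{equation}\label{eq:concave}
A_f(q)\le A_f(q^f)-\tfrac18|q-q^f|^2 .
\end{equation}
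If $q^f_i>0$, optimality gives $f(i)-f(0)\ge\psi(q^f_i)$. Hence every contract earns the principal
\[
\frac1k\sum_iq_i^f\bigl(1-f(i)+f(0)\bigr)-f(0)\le\frac14 .
\]

\emph{Discounting one action.} For $\theta\in[\frac12,\frac34]^k$, instance $\theta$ lowers the cost of action $\theta$ by $3\epsilon^2$. That cost was at least $\frac18$, so it stays positive. The response to $f$ is now $q^f$ or $\theta$. By \eqref{eq:concave}, it can be $\theta$ only on
\[
\mathcal C_\theta=\{f:|q^f-\theta|<5\epsilon\}.
\]
Consider the contract with $f(0)=0$ and $f(i)=\psi(\theta_i)-\epsilon$. Strong concavity at $\theta$ gives
\[
A_f(q)-A_f(\theta)\le\epsilon|q-\theta|-\tfrac18|q-\theta|^2\le2\epsilon^2\qquad\text{for all }q.
\]
With the discount, this contract therefore induces $\theta$, and it earns $\frac14+\frac\epsilon k\sum_i\theta_i\ge\frac14+\frac\epsilon2$. So in instance $\theta$, each round outside $\mathcal C_\theta$ has regret at least $\epsilon/2$.

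\emph{A neglected region.} Let $\Theta$ be a maximal subset of $[\frac12,\frac34]^k$ with pairwise distances at least $10\epsilon$. The ball $\{|q|\le r\}$ has volume at most
\[
\int_{\mathbb R^k} e^{k/2-\|q\|_2^2/(2r^2)}\,dq=(2\pi er^2)^{k/2}\le(5r)^k .
\]
The balls of radius $10\epsilon$ around $\Theta$ cover $[\frac12,\frac34]^k$, so $\Theta$ has at least $(200\epsilon)^{-k}\ge4T^{k/(k+2)}$ points. The regions $\mathcal C_\theta$, $\theta\in\Theta$, are disjoint. Let $n_\theta$ count the rounds spent in $\mathcal C_\theta$, and let $\E_0$ denote expectation in the flat instance. Then some $\theta\in\Theta$ has
\[
\E_0n_\theta\le\tfrac14T^{2/(k+2)}\le T/4 .
\]

\emph{Change of measure.} Outside $\mathcal C_\theta$, the flat instance and instance $\theta$ have the same outcome distribution. Inside it, revealing the uniform index $i$ can only increase the Kullback--Leibler divergence. That divergence is therefore at most
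\[
\frac1k\sum_i\mathrm{KL}\bigl(\mathrm{Ber}(q^f_i)\,\|\,\mathrm{Ber}(\theta_i)\bigr)
\le\frac1k\sum_i\frac{(q_i^f-\theta_i)^2}{\theta_i(1-\theta_i)}
\le\tfrac{16}3|q^f-\theta|^2\le150\epsilon^2 .
\]
By the chain rule, the divergence between the two laws of the history is at most $150\epsilon^2\,\E_0n_\theta<\frac18$. Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, bounds their total variation distance by $\frac14$. Hence $\E_\theta n_\theta\le T/2$, and the regret in instance $\theta$ is at least $\epsilon T/4=T^{m/(m+1)}/3200$.
\end{proof}

\begin{remark}[Finitely many actions]
The bound holds for a finite action set with half the constant. Keep a finite set of actions that contains $\Theta\cup\{0\}$ and is dense enough to attain $\max A_f$ within $\epsilon^2/512$ for every $f$. Break ties by a fixed priority. By \eqref{eq:concave}, the response in the flat instance is within $\epsilon/8$ of $q^f$, so it earns the principal at most $\frac14+\frac\epsilon4$. Action $\theta$ is still chosen only on $\mathcal C_\theta$, because $8(3+\frac1{512})<25$. The divergence per round there is at most $\frac{16}3(5+\frac18)^2\epsilon^2\le150\epsilon^2$. The rest of the proof is unchanged, with $\epsilon/4$ in place of $\epsilon/2$.
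\end{remark}

\section{Proof of Theorem~\ref{thm:linear}}\label{app:linear}

\begin{proof}
Inequality \eqref{eq:mono} and the proof of Lemma~\ref{lem:disc} hold on any outcome space, with $P\cdot y$ read as $\int y\,dP$. The set $\{0\}$ is a $0$-star cover of $\F_{\rm lin}$, so $R_T\le2\epsilon T+C\sqrt{T/\epsilon}\le CT^{2/3}$. For the lower bound, take $k=1$ in Appendix~\ref{app:lower}. The profitable contract $(0,\psi(\theta)-\epsilon)$ used there is linear, so the same proof applies to $\F_{\rm lin}$.
\end{proof}

\end{document}
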